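\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cP{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RPM}{\textbf{RPM}}
\newcommand{\RHC}{\textbf{RHC}}

\begin{document}
\title{Rainbow Hamilton cycles in randomly coloured expanders and in $G_{k-out}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of coloured edges is rainbow if no colour appears on it twice. Let $G$ be any $(n,d,\lambda)$-graph with $d/\lambda$ larger than an absolute constant, and split its edges at random into $n$ colour classes of almost equal size. We prove that $G$ has a rainbow Hamilton cycle with high probability. The degree may be constant, and there is no spare colour. The same holds for perfect matchings with $n/2$ colours. Both statements also hold for $G_{k-out}$ when $k$ is a large constant, and both fail for $G_{3-out}$. When the edges are coloured independently, we show that with high probability the only obstruction is a missing colour.
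\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A subgraph of an edge-coloured graph is \emph{rainbow} if its edges have distinct colours. On $n$ vertices, a Rainbow Hamilton Cycle (\RHC) needs $n$ colours and a Rainbow Perfect Matching (\RPM) needs $n/2$. A basic question about random colourings is whether these numbers are also enough. For $G_{n,p}$, Cooper and Frieze~\cite{CF}, Frieze and Loh~\cite{FL} and Ferber and Krivelevich~\cite{FK} found rainbow Hamilton cycles when there are spare colours. Bal and Frieze~\cite{BalF} and Ferber~\cite{Fer} did so with exactly $n$ colours. Janson and Wormald~\cite{JW} showed that $n$ colours, each used equally often, suffice in a random regular graph of fixed even degree at least $8$. Bal, Frieze and Pra\l{}at~\cite{BFP} used matroid intersection to find a rainbow spanning tree in $G_{k-out}$ with $n-1$ colours, and asked how many colours are needed for perfect matchings and Hamilton cycles.

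Less is known when the graph is fixed and only the colouring is random. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that it is Hamiltonian once $d/\lambda$ exceeds an absolute constant. For such graphs, and more generally for bijumbled graphs, Aigner-Horev, Hefetz, Person and Trushkin~\cite{AHPT} recently obtained a \RHC\ with $n$ independent random colours, provided that $d$ is at least a large multiple of $(\log n)^2$. Aigner-Horev, Hefetz and Person~\cite{AHP} allow constant $d$ and even an adversarial colouring, but their bound on the size of a colour class requires a large multiple of $n$ colours. In this paper we show that neither spare colours, nor a growing degree, nor a random graph is needed.

Asymptotic notation refers to $n\to\infty$, and \emph{w.h.p.}\ means with probability $1-o(1)$. Our graphs have no loops, and two vertices are joined by at most two edges. We write $e(X)$ for the number of edges inside a set $X$. A \emph{random equitable $q$-colouring} of a graph with $m$ edges is a uniformly random partition of the edges into $q$ colour classes of size $\lfloor m/q\rfloor$ or $\lceil m/q\rceil$.

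\begin{theorem}\label{th:exp}
There is an absolute constant $\eps>0$ for which the following holds. Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le\eps d$, and give it a random equitable $q$-colouring. If $q\ge n$, then $G$ has a \RHC\ w.h.p. If $n$ is even and $q\ge n/2$, then $G$ has a \RPM\ w.h.p.
\end{theorem}

In $G_{k-out}$, each of $n$ vertices independently picks $k$ other vertices at random and sends an edge to each of them. As in~\cite{BFP}, $G_{k,q}$ denotes $G_{k-out}$ with a random equitable $q$-colouring.

\begin{theorem}\label{th:out}
There is a constant $k_0$ such that the following holds for every fixed $k\ge k_0$. If $q\ge n$, then $G_{k,q}$ has a \RHC\ w.h.p. If $n$ is even and $q\ge n/2$, then $G_{k,q}$ has a \RPM\ w.h.p.
\end{theorem}

In both theorems the bounds on $q$ cannot be lowered even by one. They are special cases of a single result. Call a graph $G=(V,E)$ on $n$ vertices \emph{$(d,\alpha,\eps)$-pseudorandom} if, for all $v\in V$ and $X\subseteq V$,
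\begin{enumerate}[(P1)]
\item $\deg(v)\ge\alpha d$ and $\sum_{x\in X}\deg(x)\le\alpha^{-1}d\sqrt{n|X|}$,
\item $\big|e(X)-d|X|^2/(2n)\big|\le\eps d|X|$.
\end{enumerate}
Here $d=d(n)>0$ is arbitrary. For $\alpha\le1/2$ this class contains every $(d/n,\eps d)$-bijumbled graph of minimum degree at least $\alpha d$; these are the graphs studied in~\cite{AHPT}. By the expander mixing lemma, it contains every $(n,d,\lambda)$-graph with $\lambda\le\eps d$.

A \emph{profile} is a list of positive integers $(s_c)_{c\in Q}$ with sum $|E|$. It is \emph{$\alpha$-balanced} if $s_c\le d/\alpha$ for all $c$, and $s_c\ge\alpha d$ for all but at most $n^{1/10}$ colours $c$.

\begin{theorem}\label{th:main}
For every $\alpha\in(0,1)$ there is $\eps>0$ for which the following holds. Let $G$ be $(d,\alpha,\eps)$-pseudorandom and let $(s_c)_{c\in Q}$ be an $\alpha$-balanced profile. Colour $G$ uniformly at random, subject to each colour $c$ being used $s_c$ times. If $|Q|=n$, then $G$ has a \RHC\ w.h.p. If $|Q|=n/2$, then $G$ has a \RPM\ w.h.p.
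\end{theorem}

Allowing a few small classes lets us treat independent colours sharply.

\begin{corollary}\label{cor:iid}
For every $\alpha\in(0,1)$ there are $\eps,C_0>0$ for which the following holds. Colour the edges of a $(d,\alpha,\eps)$-pseudorandom graph $G$ independently and uniformly with $q=n$ colours.
\begin{enumerate}[(i)]
\item W.h.p.\ either some colour is missing or $G$ has a \RHC. In particular, if $G$ has $q(\log q+c+o(1))$ edges, then the probability of a \RHC\ tends to $e^{-e^{-c}}$.
\item If each edge is retained independently with probability $\rho$, and $\rho d\ge C_0\log n$, then w.h.p.\ the retained edges contain a \RHC.
\end{enumerate}
The same statements hold for a \RPM\ when $q=n/2$.
\end{corollary}

Part (ii) was proved in~\cite{AHPT} with $(\log n)^2$ in place of $\log n$. The order $\log n$ is needed for all colours to appear.

The questions in~\cite{BFP} concern the smallest values of $k$ for which the uncoloured structures exist, namely $k=2$ for perfect matchings~\cite{F} and $k=3$ for Hamilton cycles~\cite{BF}. We do not determine the least $q$ in those two cases, and our $k_0$ is large. We do show that the trivial lower bounds are not the answer there, and that $k_0\ge4$.

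\begin{theorem}\label{th:low}
W.h.p.\ $G_{2,q}$ has no \RPM\ if $q\le0.68n$, $G_{3,q}$ has no \RHC\ if $q\le1.03n$, and $G_{3,n/2}$ has no \RPM.
\end{theorem}

The main new step is Lemma~\ref{lem:dec}. It shows that a random colouring is at least as good as a pair of \emph{independent} objects: a random subgraph $H$ of $G$, and a sparse random bipartite graph $B$ between vertices and colours. We may look for an uncoloured Hamilton cycle in $H$, and then use a perfect matching of $B$ to tell each vertex the colour of its outgoing edge. Since $B$ has constant average degree, a small positive fraction of the vertices and colours cannot be treated in this way. We cover them by a rainbow forest made of edges whose true colours were exposed beforehand.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the Chernoff--Hoeffding bounds freely. They remain valid for sampling without replacement, and for sums of independent hypergeometric variables~\cite{Hoe}.

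%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Colour Decoupling}\label{sec:dec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G'=(V,E')$ have $m'$ edges. Take $m'$ coloured \emph{tokens}, and colour $G'$ by a uniformly random bijection from the tokens to the edges. Let $Q^*$ be a non-empty set of colours, each of which has at least $s$ tokens. A \emph{plan} is a set of triples $(v,e,c)$, with $v\in e\in E'$ and $c\in Q^*$, no two of which agree in any coordinate. We call $v$ the \emph{owner} of $e$. The colouring \emph{realises} a plan if $e$ has colour $c$ for each of its triples.

\begin{lemma}\label{lem:dec}
Let $\beta,\sigma\in[0,1]$ satisfy $\beta\sigma\le s/(4m')$. Let $H$ contain each edge of $G'$ with probability $\beta^2/3$, and let $B$ contain each pair in $V\times Q^*$ with probability $\sigma$, all independently. Then, for every family $\cP$ of plans,
\begin{multline*}
\Pr(\text{the colouring realises some }P\in\cP)\\
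\ge\Pr\big(\exists P\in\cP:\ e\in H\text{ and }vc\in B\text{ for all }(v,e,c)\in P\big).
\end{multline*}
\end{lemma}

The proof changes one block of random variables at a time. This device is due to McDiarmid~\cite{McD}, and was applied to rainbow problems in~\cite{FK,Fer}. We use it three times, once for each coordinate of a triple.

\begin{proof}
Put $\pi=\beta\sigma$, so that $\pi\le1/4$. Let $K$ contain each edge of $E'$ independently with probability $1/3$. Consider four ways of declaring a triple $(v,e,c)$ \emph{available}.
\begin{enumerate}[(1)]
\item The tokens are placed by a random bijection. The triple is available if $e$ has colour $c$.
\item The tokens are placed independently on uniformly random edges. The triple is available if $e\in K$ and some token of colour $c$ lies on $e$.
\item Each triple is marked independently with probability $\pi$. It is available if it is marked and $e\in K$.
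\item Each vertex $v$ has a list $L_v$, containing each edge at $v$ independently with probability $\beta$. The triple is available if $e\in K\cap L_v$ and $vc\in B$.
\end{enumerate}
An experiment \emph{succeeds} if all triples of some $P\in\cP$ are available. Let $p_i$ be the probability that experiment $(i)$ succeeds. The set of edges $e=uv$ with $e\in K\cap L_u\cap L_v$ is distributed as $H$ and is independent of $B$. So it is enough to prove that $p_1\ge p_2\ge p_3\ge p_4$.

\textbf{Step 1}: $p_1\ge p_2$. In experiment (2), condition on the partition of the tokens into groups that share an edge. The groups are then placed by a uniformly random injection into $E'$, and each group is \emph{live} (its edge is in $K$) independently with probability $1/3$. We now split the groups one after another. Splitting a group replaces it by its individual tokens, all of which are live. At every stage the current objects, of which there are at most $m'$, are placed by a uniformly random injection. When all groups have been split we have experiment (1).

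We show that splitting a group $g$ does not lower the probability of success. The other objects have the same joint distribution before and after, so we condition on them. We may assume that they do not already give success. Let $N\ge|g|$ be the number of unoccupied edges. For $t\in g$, let $X_t$ be the set of unoccupied edges $e$ such that placing just the live token $t$ on $e$ gives success. Put $\theta=|\bigcup_tX_t|/N$. A plan uses each edge at most once, so before the split the probability of success is exactly $\theta/3$.

Shrink the sets $X_t$ to make them disjoint, keeping their union. After the split, let $Y$ be the number of tokens $t\in g$ that land in $X_t$. Then $\E Y=\theta\le1$ and
\[
\E\big(Y(Y-1)\big)=\sum_{t\ne t'}\frac{|X_t||X_{t'}|}{N(N-1)}\le2\theta^2 .
\]
If $\theta>0$, the Cauchy--Schwarz inequality gives $\Pr(Y>0)\ge\theta^2/(\theta+2\theta^2)\ge\theta/3$. Since $Y>0$ implies success, the step is complete.

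\textbf{Step 2}: $p_2\ge p_3$. Condition on $K$, and pass from rule (2) to rule (3) one colour $c\in Q^*$ at a time. Condition on the variables of the other colours, and assume that they do not already give success. A plan uses $c$ at most once. Hence there is a set $X$ of triples of colour $c$, with edges in $K$, such that we succeed exactly when one of them is available. These triples involve at least $|X|/2$ edges. So the probability of failure under rule (2) is at most
\[
\left(1-\frac{|X|}{2m'}\right)^{s}\le e^{-2\pi|X|}\le(1-\pi)^{|X|},
\]
and the last expression is the probability of failure under rule (3).

\textbf{Step 3}: $p_3\ge p_4$. Condition on $K$, and pass from rule (3) to rule (4) one owner $v$ at a time. Under both rules, different owners use independent variables. As in Step~2, we may assume that we succeed exactly when some triple of a set $X$ is available, where the triples of $X$ have owner $v$ and edges in $K$. Under rule (3) we fail with probability $(1-\pi)^{|X|}$. Under rule (4), each triple of $X$ is unavailable with probability $1-\pi$, and these are decreasing events in a product space. By Harris's inequality~\cite{Har}, we fail with probability at least $(1-\pi)^{|X|}$.
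\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Hamilton Cycles through Prescribed Edges}\label{sec:ham}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\Gamma(X)$ for the set of vertices with a neighbour in $X$. A graph on $N\ge3$ vertices is a \emph{$C$-expander} if $|\Gamma(X)\setminus X|\ge C|X|$ whenever $|X|<N/(2C)$, and any two disjoint sets of at least $N/(2C)$ vertices are joined by an edge.

\begin{theorem}[{\cite[Theorem~7.1]{DMMPS}}]\label{th:DMMPS}
If $C$ is sufficiently large, then any two vertices of a $C$-expander are the ends of a Hamilton path. In particular, every $C$-expander is Hamiltonian.
\end{theorem}

Fix such an integer $C\ge20$ for the rest of the paper, and put $D=C+2$. The next lemma follows from Theorem~\ref{th:DMMPS} by the method of Friedman and Pippenger~\cite{FP}, in the form due to Glebov, Johannsen and Krivelevich (see~\cite[Section~3]{Mon}). We include the details.

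\begin{lemma}\label{lem:ham}
Let $M$ be a positive integer and let $H$ be a graph on $N\ge3DM$ vertices. Let $F$ be a matching on $V(H)$ consisting of at most $M$ new edges. Suppose that any two disjoint sets of $M$ vertices are joined by an edge of $H$, and that $|\Gamma_H(X)\setminus V(F)|\ge D|X|$ whenever $|X|\le2M$. Then $H\cup F$ has a Hamilton cycle that contains $F$.
\end{lemma}
\begin{proof}
For a subgraph $J$ of $H\cup F$, let $w(x)=D-\deg_J(x)$ if $x\in V(J)$ and $w(x)=D-1$ otherwise. Put
\[
f(X)=|\Gamma_H(X)\setminus V(J)|-\sum_{x\in X}w(x).
\]
Call $J$ \emph{extendable} if $f(X)\ge0$ whenever $|X|\le2M$. The matching $F$ is extendable. Adding an edge between two vertices of $J$ preserves extendability. So does deleting a leaf $y$ that is attached to a vertex $x$ by an edge of $H$: the only weight that changes is $w(x)$, which grows by one, and $x$ gains the neighbour $y$ outside $J$.

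We claim that if $J$ is extendable, $|V(J)|\le19M$, and $x\in V(J)$ has degree less than $D$, then we can attach a new leaf to $x$ and remain extendable. Call $X$ \emph{tight} if $|X|\le2M$ and $f(X)=0$. If $M\le|X|\le2M$, then $f(X)>N-3M-19M-2DM\ge0$. So tight sets have fewer than $M$ vertices. As $f$ is submodular, a union of tight sets is tight. Suppose that no $y\in\Gamma_H(x)\setminus V(J)$ can be attached. Then each such $y$ has a neighbour in some tight set that does not contain $x$. The union $X$ of these sets is tight, and $f(X\cup\{x\})=-w(x)<0$. This contradiction proves the claim.

Assume that $F\neq\emptyset$, and start from $J=F$. Suppose that $J$ is extendable and consists of $j\ge2$ disjoint paths. Take two disjoint groups of $\lfloor j/2\rfloor$ paths, and choose $\ell$ with $M\le2^\ell\lfloor j/2\rfloor<2M$. Grow a complete binary tree of depth $\ell$ from one end of each of these paths. This takes fewer than $8M$ new vertices. Each group now has at least $M$ new leaves, so an edge of $H$ joins a new leaf of one group to a new leaf of the other. Add it, and delete the unneeded new vertices one leaf at a time. We obtain $j-1$ paths, having added $2\ell\le2\log_2(6M/j)$ vertices. Since
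\[
\sum_{j=1}^M2\log_2(6M/j)\le2M\log_2(6e)<9M,
\]
$J$ has at most $11M$ vertices between these steps and at most $19M$ during them. We end with an extendable path $P\supseteq F$.

Delete the internal vertices of $P$ from $H$, leaving a graph $H^*$ on $N^*\ge2CM$ vertices. If $X\subseteq V(H^*)$ and $|X|\le M$, then extendability gives $X$ at least $(D-2)|X|=C|X|$ neighbours in $V(H^*)\setminus X$. If $M<|X|<N^*/(2C)$, then it has more than $N^*-|X|-M\ge N^*/2$ such neighbours. Hence $H^*$ is a $C$-expander. A Hamilton path of $H^*$ between the ends of $P$ completes the cycle. If $F=\emptyset$, the same calculation shows that $H$ itself is a $C$-expander.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Reduction to Theorem~\ref{th:main}}\label{sec:red}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be $(d,\alpha,\eps)$-pseudorandom with $m$ edges, where $\eps\le1/6$. Applying (P2) to $V$, and to the two ends of an edge, gives for large $n$
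\begin{equation}\label{eq:basic}
dn/3\le m\le dn\qquad\text{and}\qquad d\ge1/(3\eps).
\end{equation}

Let $q_0\in\{n,n/2\}$, and consider a random equitable $q$-colouring with $q\ge q_0$. We may assume that $q\le m$. Merge the colours into $q_0$ groups, each of $\lfloor q/q_0\rfloor$ or $\lceil q/q_0\rceil$ colours. The merged classes have sizes between $m/(4q_0)$ and $4m/q_0$, so their profile is $\frac1{12}$-balanced. The merged colouring is uniform given this profile, and a set that is rainbow after merging was rainbow before. Thus Theorem~\ref{th:exp} follows from Theorem~\ref{th:main}. So does Theorem~\ref{th:out}, by the next lemma.

\begin{lemma}\label{lem:out}
For every $\eps>0$ and every sufficiently large fixed $k$, the graph $G_{k-out}$ is w.h.p.\ $(2k,1/4,\eps)$-pseudorandom.
\end{lemma}
\begin{proof}
All degrees are at least $k$. Fix a set $X$ of size $x\ge1$. The number of picks landing in $X$ has mean $kx$, so it exceeds $6k\sqrt{nx}$ with probability at most $(e/6)^{6k\sqrt{nx}}\le e^{-4k\sqrt{nx}}$. Since $\binom nx\le e^{2\sqrt{nx}}$, w.h.p.\ every such $X$ has degree sum at most $7k\sqrt{nx}$. This gives (P1).

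Next, $kx^2/n-kx/n\le\E\, e(X)\le kx^2/n$. If $x\ge\eps n/2$, then $e(X)$ differs from its mean by more than $\eps kx$ with probability at most $2e^{-\eps^3kn}=o(2^{-n})$. If $x<\eps n/2$, then (P2) can only fail when $e(X)\ge2\eps kx$. For large $k$, the expected number of such sets is at most
\[
\sum_{1\le x<\eps n/2}\left(\frac{en}{x}\right)^x\left(\frac{ex}{2\eps n}\right)^{2\eps kx}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
We may assume that $\alpha\le10^{-3}$. Each class size $s_c$ is binomial with mean $\mu=m/q\in[d/3,2d]$. If $\mu<0.95\log n$, then w.h.p.\ some colour is missing. Otherwise, Chernoff's bounds give
\[
\Pr(s_c>d/\alpha)=o(1/n)\qquad\text{and}\qquad\Pr(s_c<\alpha d)\le e^{-0.97\mu}\le n^{-0.92}.
\]
So w.h.p.\ either some colour is missing or the profile is $\alpha$-balanced. Given its profile the colouring is uniform, and Theorem~\ref{th:main} applies. The limit in (i) is then the classical coupon collector limit.

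For (ii), w.h.p.\ every retained degree is within a factor $2$ of its mean. Also $e(X)\le d|X|$ by (P2). Hence the number of retained edges inside $X$ differs from its mean by more than $\eps\rho d|X|$ with probability at most $2e^{-\eps^2\rho d|X|/3}\le2n^{-2|X|}$. Thus w.h.p.\ the retained graph is $(\rho d,\alpha/2,2\eps)$-pseudorandom. It then has at least $2n\log n$ edges, so w.h.p.\ no colour is missing, and we apply (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rainbow Hamilton Cycles and Perfect Matchings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{th:main}. Let $G=(V,E)$, $m=|E|$ and $q=|Q|\in\{n,n/2\}$. Choose a constant $R$ that is large in terms of $\alpha$ and $C$, and then choose $\eps$ small in terms of $R$. By~\eqref{eq:basic}, $d$ is then large in terms of $R$. Put
\[
\gamma=R^{-3},\qquad\beta=\frac{\alpha}{16R},\qquad p=\frac{\beta^2}{3},\qquad r=\left\lceil\frac{\alpha d}{2}\right\rceil,\qquad M=\lceil100\gamma n\rceil .
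\]

We generate the colouring by a random bijection from tokens to edges, where colour $c$ has $s_c$ numbered tokens. A colour is \emph{rare} if $s_c<\alpha d$, and \emph{common} otherwise. We refer to both vertices and colours as \emph{items}. Thus each edge has three items: its two ends and its colour.

By (P1) and~\eqref{eq:basic}, any $t$ vertices meet at most a fraction $3\alpha^{-1}\sqrt{t/n}$ of the edges. Any $t$ colours hold at most a fraction $3\alpha^{-1}t/n$ of the tokens. We will combine these facts with the following bound. If a set contains at most a fraction $\theta\le1$ of the edges, then
\begin{equation}\label{eq:sample}
\Pr(\text{at least $u$ out of $t$ specified tokens land in it})\le2^t\theta^u .
\end{equation}
The same holds with the roles of edges and tokens exchanged.

For each vertex $v$, fix a set $A_v$ of $r$ edges at $v$ whose other ends are distinct. For each common colour $c$, let $A_c$ be the (random) set of edges that receive its first $r$ tokens.

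%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Exposing Part of the Colouring}\label{sec:expose}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{claim}\label{cl:split}
There are sets $V_1\subseteq V$ and $E_1\subseteq E$ with the following properties.
\begin{enumerate}[(a)]
\item $|V_1|\le0.6n$, $|E_1|\le0.6m$, and at least $m/20$ edges of $E_1$ lie inside $V_1$.
\item For all but at most $\gamma n/r$ vertices $v$, at least $r/5$ edges of $A_v\cap E_1$ have their other end in $V_1$, and at least $r/5$ edges of $A_v\setminus E_1$ have their other end outside $V_1$.
\item Any two disjoint sets of $M$ vertices are joined by at least $\gamma^2dn$ edges outside $E_1$.
\end{enumerate}
\end{claim}
\begin{proof}
Put each vertex in $V_1$, and each edge in $E_1$, independently with probability $1/2$. W.h.p.\ $|V_1|=(1/2+o(1))n$, so $e(V_1)\ge m/5$ by (P2), and (a) holds w.h.p. Both counts in (b) have distribution $\mathrm{Bin}(r,1/4)$. By Markov's inequality, (b) fails with probability at most $2re^{-r/200}/\gamma<1/2$. Finally, by (P2), two disjoint sets $X,Y$ of size $M$ are joined by
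\[
e(X\cup Y)-e(X)-e(Y)\ge dM^2/n-4\eps dM\ge4\gamma^2dn
\]
edges. So (c) fails with probability at most $4^ne^{-\gamma^2dn/4}=o(1)$.
\end{proof}

Fix such sets, and call the vertices described in (b) \emph{typical}. Let $Q_1$ consist of the $\lceil q/2\rceil$ colours with the most tokens, so that $Q_1$ holds at least half of the tokens. Put $W=V_1\cup Q_1$.

Let $x$ be a vertex or a common colour. An edge of $A_x$ is \emph{useful} for $x$ if it belongs to $E_1$ and its two other items belong to $W$. We call $x$ \emph{poor} if it has fewer than $r/50$ useful edges.

First expose the tokens on the edges of $E_1$. This determines the poor items. Next, for every poor $x$, expose the edges of $A_x$ together with their tokens. Finally, expose the position of the first token of each rare colour, and let $F_0$ be the set of these positions. Define
\[
E_2=F_0\cup\bigcup_{x\text{ poor}}A_x,\qquad E'=E\setminus(E_1\cup E_2).
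\]
Given what has been exposed, the remaining tokens are assigned to $E'$ by a uniformly random bijection. Let $S_1$ consist of all items of edges in $E_2$, together with all colours that have fewer than $\alpha d/4$ unexposed tokens. Note that $S_1$ contains the rare colours.

\begin{lemma}\label{lem:few}
W.h.p.\ $|E_2|\le4\gamma n$ and $|S_1|\le13\gamma n$.
\end{lemma}
\begin{proof}
Put $j=\lceil\gamma n/r\rceil$. Fix $j$ typical vertices $v$, and collect their edges in $A_v\cap E_1$ whose other end is in $V_1$. This gives $N\ge jr/10$ distinct edges. If all $j$ vertices are poor, then fewer than $jr/50\le N/5$ of these edges have a colour in $Q_1$. Similarly, if $j$ given common colours are poor, then fewer than $jr/50$ out of $jr$ specified tokens land on edges of $E_1$ inside $V_1$. By Hoeffding's inequality, each of these events has probability at most $e^{-jr/1000}$. Moreover,
\[
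2\binom nje^{-jr/1000}\le2\left(\frac{er}{\gamma}\,e^{-r/1000}\right)^j\le2e^{-\gamma n/2000}.
\]
So w.h.p.\ there are at most $3\gamma n/r$ poor items, including the vertices that are not typical. Hence $|E_2|\le3\gamma n+n^{1/10}\le4\gamma n$.

A fixed set of $\lceil\gamma n\rceil$ common colours has at least $\alpha d\gamma n$ tokens. The probability that less than a quarter of them land outside $E_1$ is at most $e^{-\alpha d\gamma n/25}=o(2^{-n})$. So w.h.p.\ all but at most $\gamma n$ common colours have at least $\alpha d/4$ tokens outside $E_1$. These tokens are unexposed unless the colour appears on $E_2$. Thus $|S_1|\le3|E_2|+\gamma n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Covering Exceptional Vertices and Colours}\label{sec:cover}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that the exposed edges can take care of \emph{every} small set of items. We use the following case of a theorem of Haxell.

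\begin{theorem}[\cite{Hax}]\label{th:Hax}
Let $(\mathcal G_i)_{i\in I}$ be finitely many families of pairs from a finite set. Suppose that for every non-empty $J\subseteq I$, no set of at most $3(|J|-1)$ elements meets all pairs in $\bigcup_{i\in J}\mathcal G_i$. Then one can choose a pair from each $\mathcal G_i$ so that the chosen pairs are disjoint.
\end{theorem}

\begin{lemma}\label{lem:cover}
W.h.p.\ the following holds for each $b\in\{1,2\}$ and every set of items $S\supseteq S_1$ with $|S|\le50\gamma n$. There is a rainbow forest $F\subseteq E_1\cup E_2$ with at most $M$ edges such that
\begin{enumerate}[(i)]
\item each vertex in $S$ has degree exactly $b$ in $F$, and each other vertex has degree at most~$1$,
\item each colour in $S$ appears on $F$,
\item all items of edges of $F$ belong to $S\cup W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be a vertex or a common colour, and let $e\in A_x$. By the \emph{pair} of $e$ (with respect to $x$) we mean its two items other than $x$. Call $e$ a \emph{candidate} for $x$ if its pair contains no item of an edge in $F_0$, and either $e$ is useful for $x$ or $x$ is poor. Every candidate is exposed, and its pair lies in $W\cup S_1$.

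\begin{claim}\label{cl:rare}
W.h.p.\ $F_0$ is a matching, and each vertex and each common colour has at least $r/100$ candidates.
\end{claim}
\begin{proof}
Two given tokens land on edges that meet with probability $O(n^{-1/2})$. As $|F_0|\le n^{1/10}$, the first statement follows. For the second, it is enough to show for each $x$ that, with probability $1-o(1/n)$, at most $r/100$ edges of $A_x$ have a pair containing an item of $F_0$.

Only a fraction $O(n^{-0.45})$ of the edges meet $V(F_0)$. So for a common colour this follows from~\eqref{eq:sample}, after conditioning on $F_0$. Now let $x$ be a vertex. The rare colours hold a fraction $O(n^{-0.9})$ of the tokens. By~\eqref{eq:sample}, the probability that at least $r/200$ edges of $A_x$ have a rare colour is $o(1/n)$. Finally, suppose that at least $r/200$ edges of $A_x$ have their other end in $V(F_0)$. Then $r\le400n^{1/10}$, and at least three edges of $F_0$ meet a fixed set of $r$ vertices. This has probability $O((n^{0.1}n^{-0.45})^3)=o(1/n)$.
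\end{proof}

\begin{claim}\label{cl:tau}
W.h.p.\ the following holds. If $X$ is a set of vertices or a set of common colours, and $1\le|X|\le50\gamma n$, then no set of $18|X|$ items meets the pairs of all candidates for members of $X$.
\end{claim}
\begin{proof}
Assume that Claim~\ref{cl:rare} holds. Let $|X|=j$, and suppose that a set $Z$ of $18j$ items meets all these pairs. If $X$ consists of colours, then at least $jr/100$ out of $jr$ specified tokens land on edges that meet $Z\cap V$. If $X$ consists of vertices, then its candidates include at least $jr/200$ distinct edges. By (P2), the set $X\cup(Z\cap V)$ spans at most
\[
19j\left(\frac{19j}{2n}+\eps\right)d\le\frac{jr}{400}
\]
edges. So at least $jr/400$ of the at most $jr$ edges in $\bigcup_{x\in X}A_x$ have their colour in $Z$.

In either case, for fixed $X$ and $Z$, \eqref{eq:sample} bounds the probability of the stated event by
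\[
2^{jr}\left(54\alpha^{-1}\sqrt{j/n}\right)^{jr/400}\le(j/n)^{jr/1600},
\]
because $j/n\le50\gamma$ is small in terms of $\alpha$. There are at most $2(en/j)^{19j}$ choices of $X$ and $Z$. As $r$ is large, the union bound is at most $\sum_{1\le j\le50\gamma n}2(j/n)^j=o(1)$.
\end{proof}

Assume that both claims hold, and fix $S$ and $b$. For each $x\in S$ that is not a rare colour, take three copies of the family of pairs of its candidates. Consider a non-empty collection $J$ of these families, coming from a set $S'$ of items. Let $X$ be the larger of $S'\cap V$ and $S'\cap Q$. Then $3|J|\le9|S'|\le18|X|$, so Claim~\ref{cl:tau} verifies the hypothesis of Theorem~\ref{th:Hax}. We can therefore \emph{assign} three candidates to each such $x$, so that all their pairs are disjoint. To each rare colour we assign its edge in $F_0$, whose pair consists of its two ends. The pairs are still disjoint, and none of them contains a rare colour. No edge is assigned twice, since any two pairs from the same edge intersect.

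Form a digraph on the items and the assigned edges. It has an arc from each item to each edge assigned to it, and from each assigned edge to the two items of its pair. All in-degrees are at most $1$, so the directed cycles are disjoint. None of them contains a rare colour. Discard one assigned edge from each directed cycle. What remains is a forest of trees directed away from their roots. Each rare colour is a root and still has its edge. Every other item of $S$ still has at least two assigned edges.

Give each vertex of $S$ demand $b$, and each colour of $S$ demand $1$. Go through each tree from the root downwards. On reaching $x\in S$, put into $F$ as many of its assigned edges as its demand, or one fewer if $x$ has a parent edge that is already in $F$. An item belongs only to its assigned edges and its parent edge. Hence each item of $S$ lies in exactly as many edges of $F$ as it demands, and each other item lies in at most one. So $F$ is rainbow and satisfies (i)--(iii), and $|F|\le2|S|\le M$. A cycle in $F$ would give a cycle in the underlying graph of our digraph, so $F$ is a forest.
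\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Decoupled Graphs}\label{sec:core}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The conclusions of Lemmas~\ref{lem:few} and~\ref{lem:cover} depend only on the exposed information. From now on we fix an outcome of the exposure for which they hold.

We apply Lemma~\ref{lem:dec} to $(V,E')$, with $Q^*=Q\setminus S_1$, $s=\alpha d/4$ and $\sigma=R/n$. This is allowed because $\beta\sigma=\alpha/(16n)\le s/(4|E'|)$. Thus $H$ contains each edge of $E'$ with probability $p$. It does no harm to extend $B$ to all of $V\times Q$, with the same edge probability $R/n$.

\begin{lemma}\label{lem:core}
W.h.p.\ there is a set of items $S\supseteq S_1$ with $|S|\le50\gamma n$ such that the following holds, where $U=(V\cup Q)\setminus(S\cup W)$.
\begin{enumerate}[(a)]
\item Any two disjoint sets of $M$ vertices are joined by an edge of $H$. Moreover, $|\Gamma_H(X)\cap U|\ge D|X|$ for all $X\subseteq V\setminus S$ with $|X|\le2M$.
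\item Let $V'\subseteq V\setminus S$ and $Q'\subseteq Q\setminus S$ satisfy $U\subseteq V'\cup Q'$ and $|V'|=(n/q)|Q'|$. Then there is a map $\phi:V'\to Q'$, taking each value exactly $n/q$ times, such that $v\phi(v)\in B$ for all $v\in V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a_H=pr/40$ and $a_B=R/20$. The ratio $a_H/d$ is at least an absolute constant times $\alpha^3R^{-2}$, whereas $M/n\le101R^{-3}$. So (P2) gives
\begin{equation}\label{eq:sparseH}
e(X)<\frac{a_H|X|}{2(D+1)}\qquad\text{for all }X\subseteq V\text{ with }1\le|X|\le2(D+1)M.
\end{equation}
The following four properties hold w.h.p.

First, any two disjoint sets of $M$ vertices are joined in $H$. By Claim~\ref{cl:split}(c) they are joined by at least $\gamma^2dn-|E_2|\ge\gamma^2dn/2$ edges of $E'$, and $4^ne^{-p\gamma^2dn/2}=o(1)$. Likewise, any $n/1000$ vertices and any $n/1000$ colours are joined in $B$, since $4^ne^{-Rn/10^6}=o(1)$.

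Second, writing $e_B(X)$ for the number of edges of $B$ inside a set $X$ of items,
\begin{equation}\label{eq:sparseB}
e_B(X)<a_B|X|/3\qquad\text{whenever }1\le|X|\le3n/1000.
\end{equation}
Indeed, $j$ items span at most $j^2/4$ possible edges. So the expected number of sets violating~\eqref{eq:sparseB} is at most $\sum_{1\le j\le3n/1000}(2en/j)^j(15ej/n)^{Rj/60}=o(1)$.

Third, all but at most $\gamma n$ items have at least $2a_B$ neighbours in $B$ outside $W$. For each item the number of such neighbours is binomial with mean at least $R/5$. It is less than $2a_B$ with probability at most $e^{-R/40}<\gamma/4$, and these events are independent on each side of $B$.

Fourth, all but at most $\gamma n$ of the typical vertices outside $S_1$ send at least $2a_H$ edges of $H$ to $V\setminus V_1$. Each such vertex meets no edge of $E_2$, so it sends at least $r/5$ edges of $E'$ to $V\setminus V_1$. For $j=\lceil\gamma n\rceil$ of these vertices, this gives $N\ge jr/10$ distinct edges. If all $j$ vertices fail, then fewer than $2a_Hj\le pN/2$ of these edges are in $H$. This has probability at most $e^{-pN/8}=o(2^{-n})$.

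Assume these properties. Let $S_0$ consist of $S_1$, the vertices that are not typical, and the exceptions in the third and fourth properties. Then $|S_0|\le16\gamma n$. Starting from $S=S_0$, repeatedly add to $S$ an item that sends at least $a_H$ edges of $H$, or at least $a_B$ edges of $B$, to the current set. Suppose that $S$ reaches size $3|S_0|>0$. Then at least $|S|/3$ items were added by the same rule. So $S$ spans at least $a_H|S|/3$ edges of $H$ or at least $a_B|S|/3$ edges of $B$, contradicting~\eqref{eq:sparseH} or~\eqref{eq:sparseB}. Hence the process stops with $|S|\le48\gamma n$. At that point each vertex outside $S$ sends at least $a_H$ edges of $H$ to $U$, and each item outside $S$ sends at least $a_B$ edges of $B$ to $U$.

For (a), let $X$ be non-empty and put $Y=\Gamma_H(X)\cap U$. Then $e(X\cup Y)\ge a_H|X|/2$. If $|Y|<D|X|$, this contradicts~\eqref{eq:sparseH}.

For (b), we work in the subgraph of $B$ induced by $V'\cup Q'$, which has minimum degree at least $a_B$. By~\eqref{eq:sparseB}, a non-empty set $X$ on either side with $|X|\le n/1000$ has more than $2|X|$ neighbours. Suppose that $\phi$ does not exist. By Hall's theorem there is $X\subseteq V'$ with $(n/q)|\Gamma(X)|<|X|$. Put $Y=Q'\setminus\Gamma(X)$. Then
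\[
|\Gamma(Y)|\le|V'|-|X|<(n/q)|Y|\le2|Y|.
\]
So both $X$ and $Y$ have more than $n/1000$ elements. No edge joins them, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Completing the Cycle and the Matching}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cP$ be the family of plans whose edges, with their planned colours, can be extended by exposed edges to a \RHC\ (if $q=n$) or to a \RPM\ (if $q=n/2$). This family depends only on the exposure. By Lemma~\ref{lem:dec}, it suffices to show the following: whenever the conclusion of Lemma~\ref{lem:core} holds, some plan in $\cP$ has $e\in H$ and $vc\in B$ for all its triples $(v,e,c)$. Let $S$ and $U$ be as in that lemma.

\textbf{Case 1}: $q=n$. Take the forest $F$ from Lemma~\ref{lem:cover} with $b=2$. It is a union of at most $M$ disjoint paths, whose internal vertices are exactly the vertices in $S$. It uses no item of $U$. Replace each path by a new edge between its ends, and apply Lemma~\ref{lem:ham} to $H[V\setminus S]$. Its hypotheses hold by Lemma~\ref{lem:core}(a). After restoring the paths, we have a Hamilton cycle of $G$ that consists of $F$ and edges of $H$.

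Orient this cycle. Let $V'$ be the set of vertices $v$ whose outgoing edge $e_v$ is not in $F$, and let $Q'$ be the set of colours that do not appear on $F$. Both sets have size $n-|F|$, both avoid $S$, and their union contains $U$. Lemma~\ref{lem:core}(b) gives a bijection $\phi:V'\to Q'$. The triples $(v,e_v,\phi(v))$, $v\in V'$, form the required plan.

\textbf{Case 2}: $q=n/2$. Take $F$ from Lemma~\ref{lem:cover} with $b=1$. It is a rainbow matching that covers all vertices and colours in $S$ and uses no item of $U$. Let $V'$ and $Q'$ be the sets of vertices and colours that it does not use, so that $|V'|=2|Q'|$. By Lemma~\ref{lem:ham} with no prescribed edges, $H[V']$ is Hamiltonian. Hence it has a perfect matching $F'$.

Lemma~\ref{lem:core}(b) gives a two-to-one map $\phi:V'\to Q'$. For each $v\in V'$, link the edge of $F'$ at $v$ to the colour $\phi(v)$. This is a $2$-regular bipartite multigraph between $F'$ and $Q'$, so it has a perfect matching. That matching selects an end $v_e$ of each $e\in F'$ such that the colours $\phi(v_e)$ are distinct. The triples $(v_e,e,\phi(v_e))$, $e\in F'$, form the required plan.

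Theorem~\ref{th:main} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Values of $k$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th:low}]
We use the first moment method, and ignore factors $e^{o(n)}$. The expected number of perfect matchings of $G_{k-out}$ is $(n-1)!!\,(2k/(n-1))^{n/2}$, that is, $(2k/e)^{n/2}$. For Hamilton cycles, orient each edge away from the vertex that picked it. A vertex picks $i$ specified neighbours with probability $(k)_i/(n-1)_i$, where $(k)_i$ is the falling factorial. The sum of $\prod_v(k)_{\deg^+(v)}$ over the orientations of an $n$-cycle is
\[
\operatorname{tr}\begin{pmatrix}k&1\\k(k-1)&k\end{pmatrix}^n .
\]
So the expected number of Hamilton cycles is $\big((k+\sqrt{k(k-1)})/e\big)^n$.

Let $m=kn$ and $z>0$. A given set of $t$ edges is rainbow with probability at most $z^{-t}\prod_c(1+s_cz)/\binom mt$. At integers $s\ge0$, the concave function $\log(1+sz)$ lies on or below the line through its values at $2$ and $3$. Hence this probability is at most
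\begin{equation}\label{eq:first}
z^{-t}(1+2z)^{3q-m}(1+3z)^{m-2q}\Big/\binom mt ,
\end{equation}
which increases with $q$.

For $k=2$, $t=n/2$ and $q\le0.68n$, take $z=1$ in~\eqref{eq:first}. The expected number of rainbow perfect matchings is at most $e^{an}$, where
\[
a=1.54\log3-1.72\log2-\tfrac12<-0.0003 .
\]
For $k=3$, $t=n$ and $q\le1.03n$, take $z=12$. The expected number of rainbow Hamilton cycles is at most $e^{an}$, where now
\[
a=\log(3+\sqrt6)-1+0.09\log25+0.94\log37-\log12-\log\tfrac{27}{4}<-0.01 .
\]
Finally, in $G_{3,n/2}$ every colour is used six times. The expected number of rainbow perfect matchings is $(6/e)^{n/2}6^{n/2}/\binom{3n}{n/2}$, that is, $(5^5/(6^4e))^{n/2}$, and $5^5/6^4<2.42<e$.
\end{proof}

For $k=4$ and no spare colours, the same calculation gives about $1.158^n$ rainbow Hamilton cycles and $1.156^{n/2}$ rainbow perfect matchings in expectation. Lemma~\ref{lem:dec} loses a constant factor in the degree, so our proof does not reach such small $k$. We close with three questions.
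\begin{itemize}
\item Does Theorem~\ref{th:out} hold with $k_0=4$?
\item How close are $0.68n$ and $1.03n$ to the true thresholds for a \RPM\ in $G_{2,q}$ and a \RHC\ in $G_{3,q}$?
\item If $k$ is large in terms of $\Delta$, does $G_{k,n-1}$ w.h.p.\ contain a rainbow copy of any given spanning tree of maximum degree $\Delta$?
\end{itemize}

\end{document}
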